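\documentclass[12pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\usepackage{hyperref}

\title{Euler's factorial series through its partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Sepp\"al\"a's two theorems on linear forms
$\Lambda_v=\lambda_0+\lambda_1F_v(\alpha_1)+\ldots+\lambda_mF_v(\alpha_m)$
in $v$-adic values of Euler's series $F(t)=\sum_{n=0}^\infty n!t^n$ at algebraic
integers: the non-vanishing criterion and the explicit lower bound. The
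conclusions keep their original constants, and the hypotheses are slightly
weaker. The proof rests on one identity for the partial sums of $\Lambda_v$.
It needs no Pad\'e polynomials, no determinant, and no quoted estimate for primes.
\end{abstract}

\maketitle

\section{Introduction}

Euler's factorial series
\[
F(t)=\sum_{n=0}^\infty n!t^n
\]
diverges at every non-zero complex number. At an integer $\alpha$ of a number
field $\K$, however, it has a sum $F_v(\alpha)$ in each non-Archimedean
completion $\K_v$. One may therefore ask for which valuations $v$ a given linear form
\begin{equation}\label{form}
\Lambda_v:=\lambda_0+\lambda_1F_v(\alpha_1)+\ldots+\lambda_mF_v(\alpha_m)
\end{equation}
can vanish.

The question belongs to the study of global relations\footnote{A relation between
values of power series is \emph{global} when it is satisfied in every completion
in which these series converge.} for $F$-series, which was developed by
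Chirski\u\i\ \cite{Chirskii} and made effective by Bertrand, Chirski\u\i, and
Yebbou \cite{BCY}. For $\K=\Q$ and $m=1$, Matala-aho and Zudilin \cite{MZ} gave a
condition on a set of primes under which the form cannot vanish throughout the
set. Sepp\"al\"a found such a condition for all $\K$ and $m$
\cite[Theorem 3.1]{Sep}. She also bounded $\Lambda_v$ from below at some valuation
lying over a prime in an explicit interval \cite[Theorem 3.4]{Sep}. These are the
two results proved here, as Theorems \ref{thm1} and \ref{thm2}.

The proof in \cite{Sep} constructs simultaneous Pad\'e approximations to the
series $F(\alpha_jt)$, evaluates their determinant, and estimates the
denominators, numerators, and remainders in turn. The lower bound needs, in
addition, an inequality of Rosser and Schoenfeld and a study of the inverse
function of $z\log z$. Later work keeps the Pad\'e framework. Paloj\"arvi
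\cite{Pal} uses Sepp\"al\"a's approximations and non-vanishing lemma to sharpen
the criterion over $\Q$. David, Hirata-Kohno, and Kawashima \cite{DHK} treat
families of hypergeometric series, and prove that their determinant is non-zero by
studying kernels of linear functionals on polynomials. Kawashima
\cite[Section 3]{Kaw} gives a short version of the kernel argument for first order
differential operators.

We work instead with a single functional $\psi$, whose value at $t^n$ is the
$n$th partial sum of \eqref{form} divided by $n!$. The auxiliary number is, apart
from a factorial, one value of $\psi$. Both its $v$-adic smallness and its
non-vanishing follow in a few lines from the rule for passing from one partial sum
to the next (Lemma \ref{identity}). For the lower bound, the parameter is chosen by
one inequality between a factorial and a power, which removes nearly all of the
numerical work.

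Several ingredients are borrowed. Our auxiliary number is that of \cite{Sep} up to
sign (see Remark \ref{same}), and we apply the product formula to it as is done in
\cite{MZ} and \cite{Sep}. Lemma \ref{identity} plays the part of integration by
parts in Hermite's method \cite{Hermite}. Combining normalised partial sums by
means of a power of the polynomial with roots $\alpha_j$ is an idea used for the
exponential series by Beukers, B\'ezivin, and Robba \cite{BBR}. The comparison of
degrees and multiplicities in Lemma \ref{nonzero} is the one in
\cite[Section 3]{Kaw}. There it is reached after constructing Pad\'e approximants
and reducing their determinant to a determinant of moments; our choice of $\psi$
makes both steps unnecessary.

\section{Preliminaries: Valuations of a number field}

Let $\K$ be a number field of degree $\kappa$ with ring of integers $\Z_\K$. We
write $V_0$ and $V_\infty$ for its sets of non-Archimedean and Archimedean
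valuations. The facts below can be found in \cite{Lang}.

\subsection{Normalisation}

Let $p$ be a prime or $\infty$. For $v|p$, let $|\cdot|_v$ be the corresponding
extension of the usual absolute value $|\cdot|_p$ of $\Q$, and put
$\|\cdot\|_v=|\cdot|_v^{\kappa_v/\kappa}$ with $\kappa_v=[\K_v:\Q_p]$. The local
degrees over $p$ add up to $\kappa$, so
\begin{equation}\label{rational}
\prod_{v|p}\|r\|_v=|r|_p,\qquad r\in\Q.
\end{equation}

\subsection{Product formula}

A non-zero $W\in\Z_\K$ satisfies $\prod_v\|W\|_v=1$, and $\|W\|_v\le1$ for
$v\in V_0$. Hence
\begin{equation}\label{product}
1\le\prod_{v\in V_\infty}\|W\|_v\prod_{v\in V}\|W\|_v
\qquad\text{for every } V\subseteq V_0.
\end{equation}

\section{Results}

Throughout, $m\ge1$, the points $\alpha_1,\ldots,\alpha_m\in\Z_\K$ are distinct
and non-zero, and the coefficients $\lambda_0,\ldots,\lambda_m\in\Z_\K$ of
\eqref{form} are not all zero. The letter $H$ denotes any real number with
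\[
H\ge\prod_{v\in V_\infty}\max_{0\le i\le m}\|\lambda_i\|_v.
\]
Put $a_v=\max_{1\le j\le m}\|\alpha_j\|_v$ and $A_v=\max\{1,a_v\}$. For
$V\subseteq V_0$, the constants of \cite{Sep} are
\[
c_1=\prod_{v\in V_\infty}\Bigl(A_v^m\prod_{j=1}^m\bigl(A_v+\|\alpha_j\|_v\bigr)\Bigr),
\qquad
c_2=c_1\prod_{v\in V}a_v.
\]

\begin{theorem}\label{thm1}
If the set $V\subseteq V_0$ satisfies
\begin{equation}\label{condition}
\liminf_{l\to\infty}\;c_2^l\,(ml+m)!\prod_{v\in V}\|(ml)!\,l!\|_v=0,
\end{equation}
then $\Lambda_{v'}\neq0$ for some $v'\in V$.
\end{theorem}

\begin{theorem}\label{thm2}
Put $s=1+\max\{c_1,(m+3)^2\}$ and assume that $\log H\ge se^s$. Then
\[
\|\Lambda_{v'}\|_{v'}>H^{-(m+1)-114m^2\cdot\frac{\log\log\log H}{\log\log H}}
\]
for some valuation $v'$ lying over a prime $p$ with
\[
\log\left(\frac{\log H}{\log\log H}\right)<p<\frac{17m\log H}{\log\log H}.
\]
\end{theorem}

\begin{remark}
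In \cite{Sep}, condition \eqref{condition} has $\limsup$ in place of $\liminf$ and
an extra factor $(ml+m)^\kappa$, and the maximum defining $s$ also includes
$e^\kappa$. The statements above therefore contain the original ones.
\end{remark}

Both proofs use, for a given $l\ge1$, a number $W\in\Z_\K$ which is a linear
combination of the partial sums $T_0,\ldots,T_N$ of $\Lambda_v$, where $N$ is about
$ml$. Its Archimedean size is roughly $N!$. The combination does not change when
every $T_n$ is replaced by $T_{n+l}$, and this shows that, $v$-adically, $W$ is a
multiple of $\Lambda_v$ plus a multiple of $N!\,l!$. Once $W\neq0$ is known, the
spare factor $l!$ and the product formula prevent $\Lambda_v$ from being small at
too many valuations.

\section{Partial sums}

For $n\ge0$, let
\[
T_n=\lambda_0+\sum_{j=1}^m\lambda_j\sum_{k=0}^{n-1}k!\,\alpha_j^k\in\Z_\K.
\]
Define $\K$-linear maps $\psi:\K[t]\to\K$ and $\theta:\K[t]\to\K[t]$ by
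\[
\psi(t^n)=\frac{T_n}{n!},\qquad \theta t^n=(n+1)t^{n+1}.
\]
Thus $\theta f=t^2f'+tf$.

\begin{lemma}\label{identity}
Every $f\in\K[t]$ satisfies
\[
\psi(\theta f)-\psi(f)=\sum_{j=1}^m\lambda_jf(\alpha_j).
\]
\end{lemma}

\begin{proof}
For $f=t^n$, both sides equal $(T_{n+1}-T_n)/n!$.
\end{proof}

\begin{lemma}\label{orders}
Let $f\in\K[t]$ be non-zero, and let $g$ be either $\theta f$ or $\theta f-f$. Then
$\deg g=\deg f+1$. If $f$ has order $k\ge1$ at $\alpha_j$, then $g$ has order
exactly $k-1$ there.
\end{lemma}

\begin{proof}
The first claim is clear from the definition of $\theta$. Since $\alpha_j\ne0$, the
term $t^2f'$ has order $k-1$ at $\alpha_j$, whereas $tf$ and $f$ have order $k$.
\end{proof}

Put $Q=(t-\alpha_1)\cdots(t-\alpha_m)$. For integers $l\ge1$ and $0\le\mu\le m$,
write
\[
N=ml+\mu,\qquad P=t^\mu Q^l=\sum_{n=0}^N\sigma_nt^n\in\Z_\K[t],
\]
and define
\begin{equation}\label{W1}
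W=W(l,\mu):=N!\,\psi(P)=\sum_{n=0}^N\sigma_n\frac{N!}{n!}\,T_n\in\Z_\K.
\end{equation}
By Lemma \ref{orders}, the polynomials $P,\theta P,\ldots,\theta^{l-1}P$ vanish at
every $\alpha_j$. So Lemma \ref{identity} gives
$\psi(P)=\psi(\theta P)=\ldots=\psi(\theta^lP)$. As
$\theta^lt^n=\frac{(n+l)!}{n!}t^{n+l}$, we obtain a second expression for $W$:
\begin{equation}\label{W2}
W=\sum_{n=0}^N\sigma_n\frac{N!}{n!}\,T_{n+l}.
\end{equation}

\begin{remark}\label{same}
Sorting \eqref{W1} according to the $\lambda_i$ shows that $(-1)^{ml}W$ is the
number built from Pad\'e polynomials in \cite[Section 5]{Sep}. We shall not use
this.
\end{remark}

\section{Non-vanishing}

\begin{lemma}\label{nonzero}
For each $l\ge1$, the numbers $W(l,0),\ldots,W(l,m)$ are not all zero.
\end{lemma}

\begin{proof}
Consider the following subspaces of $\K[t]$:
\[
U=\{\theta f-f \;:\; f\in Q\,\K[t]\},\qquad
E=\operatorname{span}\{Q^l,tQ^l,\ldots,t^mQ^l\}.
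\]
By Lemma \ref{orders}, $U$ contains a polynomial of every degree greater than $m$,
so its codimension is at most $m+1=\dim E$. By the same lemma, if $f\neq0$ is
divisible by $Q$ and $\theta f-f$ is divisible by $Q^l$, then $Q^{l+1}$ divides
$f$, and so $\deg(\theta f-f)>ml+m$. Hence $U\cap E=\{0\}$, and therefore
$\K[t]=U\oplus E$.

Lemma \ref{identity} shows that $\psi$ vanishes on $U$. But $\psi\ne0$: it takes
the value $\psi(1)=\lambda_0$ and, by Lemma \ref{identity} with
$f=Q/(t-\alpha_j)$, the values $\lambda_jQ'(\alpha_j)$, where $Q'(\alpha_j)\ne0$.
So $\psi$ does not vanish on all of $E$.
\end{proof}

\section{Estimates for $W$ and proof of Theorem \ref{thm1}}

\begin{lemma}\label{estimates}
The number $W=W(l,\mu)$ satisfies
\begin{align}
\prod_{v\in V_\infty}\|W\|_v&\le(m+1)\,H\,c_1^l\,N!,\label{arch}\\
\|W\|_v&\le\max\bigl\{\|\Lambda_v\|_v,\;\|N!\,l!\|_v\,a_v^l\bigr\},
\qquad v\in V_0.\label{nonarch}
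\end{align}
\end{lemma}

\begin{proof}
Let $v\in V_\infty$, and put $h=\max_i|\lambda_i|_v$ and
$M=\max\{1,|\alpha_1|_v,\ldots,|\alpha_m|_v\}$. Since $\sum_{k<n}k!\le n!$, we have
$|T_n|_v\le(m+1)\,h\,n!\,M^n$. Thus \eqref{W1} gives
\[
|W|_v\le(m+1)\,h\,N!\sum_{n=0}^N|\sigma_n|_vM^n
\le(m+1)\,h\,N!\,M^m\prod_{j=1}^m\bigl(M+|\alpha_j|_v\bigr)^l.
\]
The function $u\mapsto u^{\kappa_v/\kappa}$ is subadditive for $u\ge0$, so
\begin{equation}\label{local}
\|W\|_v\le\|(m+1)N!\|_v\,\max_i\|\lambda_i\|_v\cdot
A_v^m\prod_{j=1}^m\bigl(A_v+\|\alpha_j\|_v\bigr)^l.
\end{equation}
Multiplying over $V_\infty$, and using \eqref{rational} and $A_v^m\le A_v^{ml}$, we
get \eqref{arch}.

Let $v\in V_0$. By \eqref{W2},
\[
W=\Lambda_v\sum_{n=0}^N\sigma_n\frac{N!}{n!}
+\sum_{n=0}^N\sigma_n\frac{N!}{n!}\,(T_{n+l}-\Lambda_v),
\]
and the coefficient of $\Lambda_v$ in the first term lies in $\Z_\K$. The tail of
the series satisfies $\|\Lambda_v-T_{n+l}\|_v\le\|(n+l)!\|_v\,a_v^{n+l}$, and $l!$
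divides $(n+l)!/n!$. Hence
\begin{equation}\label{term}
\Bigl\|\sigma_n\frac{N!}{n!}\,(T_{n+l}-\Lambda_v)\Bigr\|_v
\le\|N!\,l!\|_v\,\|\sigma_n\|_v\,a_v^{n+l}.
\end{equation}
As $\|\sigma_n\|_v\le1$ and $a_v\le1$, the ultrametric inequality gives
\eqref{nonarch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $\Lambda_v=0$ for all $v\in V$. Given $l\ge1$, choose $\mu$ with
$W\neq0$ by Lemma \ref{nonzero}. Inserting Lemma \ref{estimates} into
\eqref{product}, and recalling that $ml\le N\le ml+m$, we find
\[
1\le(m+1)\,H\,c_2^l\,(ml+m)!\prod_{v\in V}\|(ml)!\,l!\|_v.
\]
This holds for every $l$, contrary to \eqref{condition}.
\end{proof}

\section{Lower bound: proof of Theorem \ref{thm2}}

\subsection{Omitting small primes}

The following weak form of Mertens's estimate is enough for us.

\begin{lemma}\label{primes}
For real $x\ge2$ and integers $k\ge0$, we have $\prod_{p>x}|k!|_p\le x^{2k}/k!$.
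\end{lemma}

\begin{proof}
Let $n=\lfloor x\rfloor$. For a prime $p\le n$, put $q=\lfloor n/p\rfloor\ge1$. Then
$p^q$ divides $n!$, and $n-1\le qp+p-2\le2q(p-1)$. Consequently
\[
\prod_{p\le x}p^{\frac1{p-1}}\le(n!)^{\frac2{n-1}}\le x^2.
\]
The exponent of $p$ in $k!$ is $\sum_{i\ge1}\lfloor k/p^i\rfloor\le k/(p-1)$, so
$k!\prod_{p>x}|k!|_p=\prod_{p\le x}|k!|_p^{-1}\le x^{2k}$.
\end{proof}

\subsection{Choice of $l$}

Assume that $\log H\ge se^s$, and put
\[
y=\log\log H,\qquad x=y-\log y.
\]
Then $\log H=ye^x$, and the prime we seek must satisfy $x<p<17me^x$. Since
$u/\log u$ increases for $u\ge e$, we have $e^x\ge se^s/(s+\log s)>e^{s-1}$. Thus
\begin{equation}\label{xlarge}
y>x>\max\{c_1,(m+3)^2\}\ge16.
\end{equation}
In particular $\log y<y/5$, that is, $x>\frac45y$. We also have
\begin{equation}\label{numerical}
(2m+3)\log x\le\tfrac{11}{12}\,x.
\end{equation}
Indeed, by the same monotonicity it suffices to check this with $(m+3)^2$ in place
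of $x$. The tangent to the logarithm at $6$ gives
$2\log(m+3)\le\frac m3+\frac{13}5$, and for integers $m\ge1$
\[
\tfrac{11}{12}(m+3)^2-(2m+3)\left(\tfrac m3+\tfrac{13}5\right)
=\tfrac1{20}(m-1)(5m-9)\ge0.
\]

Now let $l$ be the least non-negative integer such that
\begin{equation}\label{choice}
l!>H\,x^{(2m+3)(l+1)}.
\end{equation}
Clearly $l\ge1$.

\begin{lemma}\label{lbound}
This integer satisfies $l+1\le16e^x$.
\end{lemma}

\begin{proof}
Let $n=\lfloor16e^x\rfloor\ge15e^x$. Then $(n-1)!\ge2^{-n}(n/e)^n\ge e^{xn}$, so by
\eqref{numerical}
\[
\log\frac{(n-1)!}{x^{(2m+3)n}}\ge\frac{nx}{12}\ge\frac54\,xe^x>ye^x=\log H.
\]
Thus $n-1$ satisfies \eqref{choice}, and $l\le n-1$.
\end{proof}

\subsection{Finding the prime}

For this $l$, choose $\mu$ with $W\ne0$ by Lemma \ref{nonzero}. By \eqref{xlarge},
both $m+1$ and $c_1$ are less than $x$, so \eqref{arch} gives
\begin{equation}\label{archx}
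\prod_{v\in V_\infty}\|W\|_v\le H\,x^{l+1}N!.
\end{equation}
Suppose that $\|W\|_v\le\|N!\,l!\|_v$ for every $v$ lying over a prime $p>x$. Then
\eqref{product}, \eqref{rational}, and Lemma \ref{primes}, together with
$N+l\le(m+1)(l+1)$, yield
\[
1\le H\,x^{l+1}N!\cdot\frac{x^{2(N+l)}}{N!\,l!}\le\frac{H\,x^{(2m+3)(l+1)}}{l!},
\]
contrary to \eqref{choice}. So there are a prime $p>x$ and a valuation $v'|p$ with
\begin{equation}\label{found}
\|N!\,l!\|_{v'}<\|W\|_{v'}\le1.
\end{equation}
This prime divides $N!\,l!$. Hence $p\le N\le m(l+1)\le16me^x$ by
Lemma \ref{lbound}, and $p$ lies in the required interval.

\subsection{Measure}

Comparing \eqref{found} with \eqref{nonarch}, we see that
$\|W\|_{v'}\le\|\Lambda_{v'}\|_{v'}$. So \eqref{product} with $V=\{v'\}$ and
\eqref{archx} give
\[
\|\Lambda_{v'}\|_{v'}^{-1}\le H\,x^{l+1}N!.
\]
By the multinomial theorem, $N!\le(ml+m)!\le\bigl(m^{l+1}(l+1)!\bigr)^m$. Since
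$4m\le x$, and $(l-1)!\le Hx^{(2m+3)l}$ by the minimality of $l$, we have
\[
m^{l+1}(l+1)!\le(4m)^{l+1}(l-1)!\le H\,x^{(2m+4)(l+1)}.
\]
Finally, $2m^2+4m+1\le7m^2$, $x<y$, and $l+1\le16e^x$, so
\[
\|\Lambda_{v'}\|_{v'}^{-1}\le H^{m+1}x^{(2m^2+4m+1)(l+1)}
\le H^{m+1}y^{112m^2e^x}
=H^{m+1+112m^2\cdot\frac{\log y}{y}}.
\]
As $112<114$, Theorem \ref{thm2} follows.\qed

\section{Corollaries and examples}

The applications to linear recurrences and to arithmetic progressions in
\cite[Section 9]{Sep} need only the statement of Theorem \ref{thm1}, and we do not
repeat them. We recall the basic example \cite[Remarks 3.2 and 3.3]{Sep}, and then
record a sharper constant which the proof gives at no extra cost.

\begin{example}
Let $V$ omit only finitely many valuations of $V_0$. It then contains all
valuations over the primes greater than some $x\ge2$. By Lemma \ref{primes}, the
expression in \eqref{condition} is at most $\bigl(c_2x^{2m+2}\bigr)^l(ml+m)^m/l!$,
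which tends to zero. Hence $\Lambda_v\neq0$ for infinitely many $v$.
\end{example}

\begin{corollary}\label{sharper}
Theorem \ref{thm1} remains true when $c_2$ is replaced by
\[
c_3=\Bigl(\prod_{v\in V_\infty}\prod_{j=1}^m\bigl(A_v+\|\alpha_j\|_v\bigr)\Bigr)
\prod_{v\in V}a_v^{m+1}\le c_2.
\]
\end{corollary}

\begin{proof}
The coefficient $\sigma_n$ is a form of degree $N-n$ in
$\alpha_1,\ldots,\alpha_m$ with integer coefficients. So in \eqref{term} we have
$\|\sigma_n\|_v\,a_v^{n+l}\le a_v^{N+l}\le a_v^{(m+1)l}$, and \eqref{nonarch} holds
with $a_v^{(m+1)l}$ in place of $a_v^l$. Now repeat the proof of
Theorem \ref{thm1}, using \eqref{local} instead of \eqref{arch} and noting that the
factor $A_v^m$ does not depend on $l$.
\end{proof}

For $\K=\Q$, the number $c_3$ is at most the constant in Paloj\"arvi's criterion
\cite[Theorem 2.1]{Pal}. If also $m=1$, it is half the constant of Matala-aho and
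Zudilin \cite[Theorem 1]{MZ}.

\end{document}
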